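# A short proof of the qKZ tower theorem for punctured link patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Qasimi, Nienhuis and Stokman proved that the quantum Knizhnik–Zamolodchikov (qKZ) equations on link patterns in the punctured disc have polynomial solutions of degree $n(n-1)/2$, and that consecutive solutions are related by a braid recursion. We give an elementary proof in which the recursion constructs the solutions. The solution of size $n-1$ defines a solution of size $n$ on the union of the coordinate hyperplanes, and a degree estimate lifts it to a polynomial solution. The argument works over $\mathbb Z[t^{\pm1/4}]$, so it also removes the hypothesis that the loop weights are nonzero.

## 1. Introduction

**Previous results.** Di Francesco, Zinn-Justin and Zuber [DZZ] studied these equations in connection with the dense O(1) loop model on a cylinder. They identified the fully nested component of the minimal solution. At a cube root of unity they derived the braid recursion from even to odd size, under an implicit nondegeneracy assumption discussed in [ANS]. Kasatani and Pasquier [KP] constructed solutions for generic $t$, using Kazhdan–Lusztig bases and Kasatani's theorem on specialized nonsymmetric Macdonald polynomials [K].

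The complete result is due to Al Qasimi, Nienhuis and Stokman [ANS, Theorem 4.7]. It gives existence, uniqueness and the braid recursion in all sizes, provided $(t^{1/2}+1)(t+1)\ne0$. Theirs is the only proof of the complete result that I know. To obtain existence, it identifies the link pattern module with a principal series module, applies the Cherednik–Matsuo correspondence, and invokes two specialization results of [K]. To obtain the recursion, it proves a second, more delicate uniqueness theorem for a restricted module.

**What is new.** We prove existence and the recursion together, by one induction with three steps.

1. The solution of size $n-1$ gives an explicit solution of size $n$ on the hypersurface $z_1\cdots z_n=0$.
2. Its fully nested component is the restriction of a *wheel polynomial* of degree $\binom n2$. By triangularity, so is every component.
3. Restriction is injective on these polynomials, so the equations hold everywhere.

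This lifting argument is the new ingredient. It uses no Macdonald polynomials, no structure theory of affine Hecke algebras, no Kazhdan–Lusztig theory and no second uniqueness theorem. It gives the theorem for every $t^{1/4}\in\mathbb C^*$, with coefficients in $\mathbb Z[t^{\pm1/4}]$.

The other ingredients are known in substance, and we prove them in the form we need. Triangularity appears in [DZZ, KP, dGP, ANS]. Wheel conditions come from [FJMM, K], and their use in loop models from [P, KP]. The specialization that removes two variables in Lemma 2 is the one used in [DZZ, §2.2].

## 2. Setting and statement

We work over $\Lambda=\mathbb Z[A^{\pm1}]$, where $A$ stands for $t^{1/4}$. Put
$$p=A^2,\qquad \beta=-A^3,\qquad q=p^3=\beta^2,\qquad \delta=-p-p^{-1}.$$

### Link patterns

Mark $n$ points counterclockwise on the boundary of a punctured disc, and label them modulo $n$. A *link pattern* joins them in pairs by disjoint arcs avoiding the puncture, up to isotopy. If $n$ is odd, one point is instead joined to the puncture by the *defect line*, whose winding is ignored. Let $V_n$ be the free $\Lambda$-module on these patterns.

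An arc is written $[a,b]$, with $a<b<a+n$, if the side of it not containing the puncture is bounded by the boundary interval $a,a+1,\dots,b$. Thus $[a,b]=[a+n,b+n]$. The *fully nested pattern* $L_\cap$ has the arcs $[1-k,k]$ for $1\le k\le\lfloor n/2\rfloor$. Let $\ell_n:V_n\to\Lambda$ extract the coefficient of $L_\cap$.

The rotation $\rho$ moves each point $i$ to $i+1$. The Temperley–Lieb generator $e_i$ joins the strands ending at $i$ and $i+1$, and adds a new arc $[i,i+1]$. A closed loop is replaced by the factor $A+A^{-1}$ if it surrounds the puncture, and by $\delta$ otherwise. We have
$$\rho^n=1,\qquad \rho e_i=e_{i+1}\rho,\qquad e_i^2=\delta e_i .$$

Crossings are resolved by Kauffman's rule. The crossing in which the strand ending at $i$ passes under the strand ending at $i+1$ is
$$\sigma_i=A+A^{-1}e_i,\qquad\text{with inverse}\qquad \sigma_i^{-1}=A^{-1}+Ae_i .$$

### The link pattern tower

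The theorem refers to the maps $\phi_m:V_m\to V_{m+1}$ of [AS, §8], with twist parameter $v=1$. Choose a radius, the *seam*, from the puncture to the boundary between $m$ and $1$. Given a pattern, lay a new strand along the seam, under everything it meets, and label its endpoint $m+1$. For even $m$ this defines $\phi_m$.

For odd $m$, two strands now reach the puncture. Label the old one $1$ and the new one $2$, and replace a small disc around the puncture by
$$U=A\,[1,2]+[0,1]\in V_2 .$$

That these maps form a tower of modules [AS] means, for $m\ge1$,
$$e_i\phi_m=\phi_m e_i\quad(1\le i<m),\qquad \rho\,\sigma_m\phi_m=\phi_m\rho. \tag{1}$$

We recall why this holds. Both identities are equalities of diagrams: $e_i$ does not meet the seam, and laying the new strand under $\rho$ gives $\rho\sigma_m$. One need only see that the recipe respects isotopy and loop removal.

- Pushing a piece of a strand across the seam is a Reidemeister II move. In particular, contractible loops can be moved off the seam.
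- A loop around the puncture, lying over the new defect line, resolves to the factor $A+A^{-1}$.
- Swinging the inner end of an old defect line across the seam replaces $U$ by $(\rho\sigma_1)^{\pm1}U$. This equals $U$, because $e_1U=(A-A^3)[1,2]$ and hence $\sigma_1U=[1,2]+A[0,1]=\rho^{-1}U$.

### The equations

Let $z=(z_1,\dots,z_n)$. Let $s_i$ exchange $z_i$ and $z_{i+1}$, and put $\omega z=(z_2,\dots,z_n,q^{-1}z_1)$. With denominators cleared, the qKZ equations for a $V_n$-valued function $g=\sum_L g_L L$ are
$$(pz_i-p^{-1}z_{i+1})\,g(z)=\bigl(Az_{i+1}\sigma_i-A^{-1}z_i\sigma_i^{-1}\bigr)\,g(s_iz)\qquad(1\le i<n), \tag{E}$$
$$\rho\,g(\omega z)=\beta^{1-n}g(z). \tag{C}$$
The operator on the right of (E) equals $(z_{i+1}-z_i)e_i+pz_{i+1}-p^{-1}z_i$. So for $A=t^{1/4}$ the polynomial solutions form the space $\mathrm{Sol}_n\bigl(V_n;t^{3/2},(-t^{-3/4})^{n-1}\bigr)$ of [ANS].

Set
$$\Delta_n=\prod_{1\le i<j\le n}(pz_j-p^{-1}z_i),\qquad h_n=(-1)^nA^{\lfloor n/2\rfloor-2n}\,z_1\cdots z_n ,$$
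and let $g^{(0)}\in V_0$ be the empty pattern.

**Theorem.** *For each $n\ge1$ there is a solution $g^{(n)}\in\Lambda[z]\otimes V_n$ of* (E) *and* (C)*, homogeneous of degree $\binom n2$, with $g^{(n)}_{L_\cap}=\Delta_n$. These solutions satisfy the braid recursion*
$$g^{(n+1)}(z_1,\dots,z_n,0)=h_n(z)\,\phi_n\bigl(g^{(n)}(z_1,\dots,z_n)\bigr)\qquad(n\ge0). \tag{2}$$
*After $A$ is specialized to any $t^{1/4}\in\mathbb C^*$, $g^{(n)}$ is the only polynomial solution with fully nested component $\Delta_n$, and $(g^{(n)})_{n\ge0}$ is a qKZ tower.*

Here a *qKZ tower*, as defined in [ANS], is a sequence of nonzero solutions satisfying (2), with nonzero left sides and with factors $h_n$ that are symmetric and are eigenfunctions of $\omega$. For $n=0$, being a solution means that a loop around the puncture acts by $A+A^{-1}$, which is automatic.

**Remark on a sign.** The factor $(-1)^n$ is missing from formula (4.3) in the arXiv version of [ANS]. This is a misprint. The sign is forced already for $n=1$, since $\Delta_2(z_1,0)=-p^{-1}z_1$ and $\ell_2(U)=1$. Formula (2) agrees with the special case displayed in [ANS, Remark 4.8].

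### An equivalent form

Define operators on scalar functions by
$$D_if(z)=\frac{(pz_{i+1}-p^{-1}z_i)f(s_iz)-(pz_i-p^{-1}z_{i+1})f(z)}{z_i-z_{i+1}},\qquad Cf(z)=\beta^{n-1}f(\omega z). \tag{3}$$
The numerator is antisymmetric in $z_i,z_{i+1}$, so these operators preserve $\Lambda[z]$ and its grading. Exchanging $z_i$ and $z_{i+1}$ in (E) and solving for $e_ig$ shows that (E) and (C) are equivalent to
$$e_ig=D_ig\quad(1\le i<n),\qquad \rho^{-1}g=Cg. \tag{4}$$
Here $e_i$ and $\rho$ act on the patterns, while $D_i$ and $C$ act on the coefficients.

## 3. One component generates the others

**Lemma 1.** *Let $K$ be any $\Lambda$-module with linear operators $D_1,\dots,D_{n-1},C$, and let $g\in K\otimes V_n$ satisfy* (4)*. If a submodule $P\subseteq K$ is stable under these operators and contains $g_{L_\cap}$, then it contains every $g_L$.*

*Proof.* Let $|L|$ be the sum of $b-a$ over the arcs $[a,b]$ of $L$. Say that $L$ has a *valley* at $i$ if it has two distinct arcs $[a,i]$ and $[i+1,b]$.

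Suppose that $M$ has a valley at $i$. Then $e_i$ replaces these two arcs by $[a,b]$ and $[i,i+1]$, with coefficient $1$, so $|e_iM|=|M|+2$. Moreover $M$ can be recovered from $e_iM$, since $[a,b]$ is the shortest arc enclosing $[i,i+1]$.

If $M$ has no valley at $i$, then $e_iM$ is a multiple of a pattern $N$ with $|N|\le|M|$. Indeed, up to reflection there are three cases:

- The points $i$ and $i+1$ are joined to each other. Their arc is replaced by $[i,i+1]$.
- There are nested arcs $[i,b]$ and $[i+1,a]$. They are replaced by $[a,b]$ and $[i,i+1]$.
- The defect line ends at $i$, and there is an arc $[i+1,b]$. This arc is replaced by $[i,i+1]$, and the defect line moves to $b$.

Next, a pattern without valleys is a rotation of $L_\cap$. To see this, order the arcs by inclusion of their intervals. The maximal arcs cover, one after another, all points except the end of the defect line. Likewise the maximal arcs inside a given arc cover its interior points. If there is no valley, each of these families has at most one member, so the arcs form a single nest.

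By (4) we have $g_{\rho L}=Cg_L$. Since $\rho^n=1$, the property $g_L\in P$ is invariant under rotation of $L$. It therefore holds for patterns without valleys.

For the other patterns we use descending induction on $|L|$. Rotate $L$ so that it has a valley at $1$, and put $N=e_1L$. By the observations above, the coefficient of $N$ in $D_1g=e_1g$ reads
$$D_1g_N=g_L+\sum_{|M|\ge|N|}\gamma_M\,g_M,\qquad \gamma_M\in\Lambda .$$
Since $|N|=|L|+2$, all terms other than $g_L$ lie in $P$ by induction. Hence $g_L\in P$. ∎

## 4. Wheel polynomials

A *wheel* is a substitution
$$(z_i,z_j,z_k)=(p^ay,\;p^by,\;p^cy),\qquad i<j<k,\qquad abc\in\{420,\;201,\;120,\;210\},$$
where $y$ is a new variable and the other variables remain free. Adding a constant to $a,b,c$ only rescales $y$. A *wheel polynomial* is an element of $\Lambda[z]$ that vanishes on every wheel. For $n\le2$ there is no condition.

**Lemma 2.**

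(a) *$\Delta_n$ is a wheel polynomial, and the operators $D_i$ and $C$ preserve wheel polynomials.*

(b) *A wheel polynomial of total degree less than $n(n-2)/2$ is zero.*

*Proof.* (a) Each of the four words contains an entry followed, somewhere to its right, by an entry smaller by $2$. So a factor of $\Delta_n$ vanishes on each wheel.

The map $\omega$ takes wheels to wheels. If the wheel does not involve $z_1$, its word is unchanged. Otherwise $(a,b,c)$ becomes $(b,c,a-3)$, which up to adding constants gives
$$420\to201\to120\to420,\qquad 210\to210 .$$
This proves the claim for $C$.

Now let $f$ be a wheel polynomial, and evaluate $D_if$ on a wheel $z$. There $f(z)=0$ and $z_i-z_{i+1}\neq0$. If $z_i=p^2z_{i+1}$, the coefficient of $f(s_iz)$ in (3) vanishes. Otherwise $s_iz$ is again a wheel: its word is unchanged, or changes by one of the moves $201\leftrightarrow210\leftrightarrow120$. In both cases $D_if(z)=0$.

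(b) We use induction on $n$. There is nothing to prove for $n=1,2$. Let $n\ge3$, and let $S$ be the module of wheel polynomials of degree less than $n(n-2)/2$.

Take $f\in S$ and substitute $(z_i,z_{i+1})=(p^2x,x)$. By the wheel conditions, the result has the form
$$f'\cdot\prod_{k<i}(z_k-p^4x)(z_k-px)\prod_{k>i+1}(z_k-p^{-2}x)(z_k-px)$$
for a polynomial $f'$. A wheel in the remaining $n-2$ variables kills this product but none of the linear factors. So the coefficients of $f'$, as a polynomial in $x$, are wheel polynomials in $n-2$ variables. Their degrees are less than
$$\tfrac12n(n-2)-2(n-2)=\tfrac12(n-2)(n-4),$$
so they are zero by induction. Thus every element of $S$ vanishes on $z_i=p^2z_{i+1}$.

Suppose that every element of $S$ vanishes on $z_i=p^2z_j$, where $i<j<n$. For $f\in S$ we also have $D_jf\in S$, so (3) shows that $f(s_jz)$ vanishes there. That is, $f$ vanishes on $z_i=p^2z_{j+1}$.

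Hence each $f\in S$ vanishes on $z_i=p^2z_j$ for all $i<j$, and is divisible by $\Delta_n$. Since $\deg f<\binom n2$, we get $f=0$. ∎

Let $\mathcal W_n$ be the module of wheel polynomials that are homogeneous of degree $\binom n2$. It contains $\Delta_n$ and is stable under the $D_i$ and $C$.

**Corollary 3.** *An element of $\mathcal W_n$ that vanishes on all the hyperplanes $z_j=0$ is zero.*

*Proof.* Its quotient by $z_1\cdots z_n$ is a wheel polynomial of degree at most $n(n-3)/2$, which is less than $n(n-2)/2$. ∎

## 5. Inserting a point at any position

Fix $n\ge2$ and write $\phi=\phi_{n-1}$. For $1\le j\le n$ define $\psi_j:V_{n-1}\to V_n$ by
$$\psi_j=\rho^{j}\phi\,\rho^{1-j}=\rho^{j-n}\phi\,\rho^{n-j}.$$
The two expressions agree because $\rho^n=1$ on $V_n$ and $\rho^{n-1}=1$ on $V_{n-1}$. The map $\psi_j$ inserts a new point, labelled $j$, between the old points $j-1$ and $j$. In particular $\psi_n=\phi$.

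**Lemma 4.** *For $1\le i<n$ and $1\le j\le n$,*
$$\rho\psi_i=\psi_{i+1}\rho,\qquad \rho\psi_n=\psi_1, \tag{5}$$
$$\sigma_i\psi_{i+1}=\psi_i,\qquad e_i\psi_j=\begin{cases}\psi_je_i&\text{if }i<j-1,\\ \psi_je_{i-1}&\text{if }i>j,\end{cases} \tag{6}$$
$$\ell_n\psi_j=A^{\,n-j-\lfloor (n-1)/2\rfloor}\,\ell_{n-1}. \tag{7}$$

*Proof.* The identities (5) are immediate from the definition. The identities (6) are (1), conjugated by rotations. For the first one,
$$\sigma_i\psi_{i+1}=\rho^{i}(\rho\sigma_{n-1}\phi)\rho^{-i}=\psi_i .$$
For the second, use $e_i\rho^{j-n}=\rho^{j-n}e_{i+n-j}$ when $i<j-1$, and $e_i\rho^j=\rho^je_{i-j}$ when $i>j$. In each case the new index lies between $1$ and $n-2$, so (1) applies.

For (7), note that $L_\cap$ has no arc $[i,i+1]$ with $1\le i<n$. So $\ell_ne_i=0$ for these $i$, and (6) gives $\ell_n\psi_i=A\,\ell_n\psi_{i+1}$. It therefore suffices, for each pattern $L$ of size $n-1$, to check (7) on $L$ for a single value of $j$.

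If $L\ne L_\cap$, then $L$ has an arc $[i,i+1]$ with $1\le i\le n-2$, since otherwise all its arcs would be nested around $[0,1]$. Then
$$\delta\,\ell_n\phi(L)=\ell_n\phi(e_iL)=\ell_ne_i\phi(L)=0 .$$
As $\Lambda$ is a domain, $\ell_n\psi_n(L)=0$.

If $L=L_\cap$, put $k=\lfloor n/2\rfloor$ and take $j=k+1$, so that the exponent in (7) is zero. The new strand reaches the puncture without crossing anything. For odd $n$ we get $\psi_j(L_\cap)=L_\cap$. For even $n$, inserting $U$ gives $L_\cap$ plus $A$ times a pattern with the arc $[k,k+1]$. In both cases $\ell_n\psi_j(L_\cap)=1$. ∎

## 6. Proof of the theorem

Take $g^{(1)}=\phi_0(g^{(0)})$, the unique pattern of size $1$. It has all the required properties. Let $n\ge2$ and suppose that $g^{(n-1)}$ has been constructed.

**Step 1: a solution on the coordinate hyperplanes.** Let $H_j$ be the hyperplane $z_j=0$, and let
$$K=\prod_{j=1}^n\operatorname{Frac}\bigl(\Lambda[z]/(z_j)\bigr).$$
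An element of $K$ is a choice of one rational function on each $H_j$. No compatibility is required on the intersections.

The maps $s_i$ and $\omega$ permute the $H_j$, and $z_i-z_{i+1}$ is invertible in $K$. So (3) defines operators on $K$, and the restriction map $r:\Lambda[z]\to K$ commutes with them. Equations (E) and (C) are still equivalent to (4).

For $w=(w_1,\dots,w_{n-1})$ put $F(w)=h_{n-1}(w)\,g^{(n-1)}(w)$. Since $h_{n-1}$ is a multiple of $w_1\cdots w_{n-1}$, the function $F$ satisfies (E) in size $n-1$, and
$$\rho F(\omega w)=q^{-1}\beta^{2-n}F(w)=\beta^{-n}F(w). \tag{8}$$
Define $G\in K\otimes V_n$ by
$$G(z)=\beta^{n-j}\,\psi_jF(w)\qquad\text{for }z\in H_j,$$
where $w$ is $z$ with its $j$th coordinate deleted.

We check the $i$th equation (E) for $G$.

- On $H_j$ with $j\ne i,i+1$, apply $\psi_j$ to the $i$th equation for $F$ if $i<j-1$, or to the $(i-1)$st if $i>j$, and use (6).
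- On $H_i$ the equation reads $G(z)=\beta\sigma_iG(s_iz)$. This holds because $\psi_i=\sigma_i\psi_{i+1}$.
- On $H_{i+1}$ it reads $G(z)=\beta^{-1}\sigma_i^{-1}G(s_iz)$, which is the same identity.

We check (C) using (5). If $z\in H_1$, then $\omega z=(w,0)$, so
$$\rho G(\omega z)=\rho\psi_nF(w)=\psi_1F(w)=\beta^{1-n}G(z).$$
If $z\in H_{j+1}$ with $1\le j<n$, then $\omega z$ lies in $H_j$ and its remaining coordinates are $\omega w$. So by (8),
$$\rho G(\omega z)=\beta^{n-j}\psi_{j+1}\,\rho F(\omega w)=\beta^{-j}\psi_{j+1}F(w)=\beta^{1-n}G(z).$$
Thus $G$ satisfies (4).

**Step 2: its components extend to wheel polynomials.** By (7), on $H_j$ we have
$$G_{L_\cap}=(A\beta)^{n-j}(-p^{-1})^{n-1}\,w_1\cdots w_{n-1}\,\Delta_{n-1}(w).$$
Since $A\beta=-p^2$, this equals
$$\prod_{i<j}(-p^{-1}z_i)\,\prod_{k>j}(pz_k)\;\Delta_{n-1}(w)=\Delta_n\big|_{H_j}.$$
So $G_{L_\cap}=r(\Delta_n)$.

By Lemma 2(a), the submodule $r(\mathcal W_n)$ of $K$ contains this element and is stable under the $D_i$ and $C$. By Lemma 1 it contains every $G_L$. Hence there is $g^{(n)}\in\mathcal W_n\otimes V_n$ with $r(g^{(n)})=G$.

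**Step 3: the extension is a solution.** The polynomial $g^{(n)}_{L_\cap}-\Delta_n$ and all components of
$$e_ig^{(n)}-D_ig^{(n)},\qquad \rho^{-1}g^{(n)}-Cg^{(n)}$$
lie in $\mathcal W_n$ and are killed by $r$. By Corollary 3 they are zero.

So $g^{(n)}$ is a polynomial solution, homogeneous of degree $\binom n2$, with fully nested component $\Delta_n$. Its restriction to $H_n$ is $\phi_{n-1}F$, which is the recursion (2). This completes the induction.

**Specialization and uniqueness.** Equations (E), (C) and (2) are polynomial identities over $\Lambda$, so they persist when $A$ is specialized to any $t^{1/4}\in\mathbb C^*$. The fully nested components $\Delta_n(z)$ and $\Delta_{n+1}(z,0)$ remain nonzero. The factor $h_n$ is symmetric, and $h_n(\omega z)=q^{-1}h_n(z)$ for $n\ge1$, while $h_0=1$. So the specialized family is a qKZ tower.

Finally, suppose that two polynomial solutions at this value of $A$ have the same fully nested component. Lemma 1, applied to their difference with $K=\mathbb C[z]$ and $P=0$, shows that they are equal. ∎
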